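\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Dim}{\mathscr{D}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{An Elementary Proof of Unreasonable Slightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

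\begin{abstract}
Let $\OO$ be an imaginary quadratic order or a definite rational quaternion order, possibly with an orthogonal involution $\ddagger$. Sheydvasser proved that the triangular matrices in $SL(2,\OO)$, or in $SL^\ddagger(2,\OO)$, generate the whole group when $\OO$ is semi-Euclidean, and a non-normal subgroup of infinite index otherwise. He also listed the semi-Euclidean orders. We prove all of this without hyperbolic geometry, the theory of arithmetic groups, or a computer. We find that two entries on his list are not $\ddagger$-orders and should be deleted.
\end{abstract}

\maketitle

\section{Introduction:}\label{sec:intro}

In 2021, Sheydvasser \cite[Theorem 1.1]{Sh21} determined when three families of matrix groups, acting on hyperbolic space of dimension $\Dim=3$, $4$ and $5$, are generated by their triangular elements. Our purpose is to give a simpler proof of his theorem, including its list of orders.

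\begin{theorem}\label{thm:main}
Let $\OO$ and $\Gamma$ be as in one of the following cases.
\begin{itemize}
\item $\Dim=3$: $\OO$ is an order of an imaginary quadratic field $\Alg$, and $\Gamma=SL(2,\OO)$.
\item $\Dim=4$: $\OO$ is a $\ddagger$-order of a definite rational quaternion algebra $\Alg$ with an orthogonal involution $\ddagger$, and $\Gamma=SL^\ddagger(2,\OO)$.
\item $\Dim=5$: $\OO$ is an order of a definite rational quaternion algebra $\Alg$, and $\Gamma=SL(2,\OO)$.
\end{itemize}
Write $\EE$ for the group generated by the upper and lower triangular elements of $\Gamma$.
\begin{enumerate}
\item If $\OO$ is semi-Euclidean, then $\EE=\Gamma$.
\item If $\OO$ is not semi-Euclidean, then $\EE$ has infinite index in $\Gamma$ and is not normal.
\end{enumerate}
Here ``semi-Euclidean'' means ``semi-$\ddagger$-Euclidean'' when $\Dim=4$. Up to isomorphism, the semi-Euclidean orders are exactly those in Tables \ref{tab:3}, \ref{tab:4} and \ref{tab:5}.
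\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ccc}
\ZZ[\sqrt{-1}] & \ZZ[\sqrt{-2}] & \ZZ[\sqrt{-3}]\\
\ZZ\big[\frac{1+\sqrt{-3}}2\big] & \ZZ\big[\frac{1+\sqrt{-7}}2\big] & \ZZ\big[\frac{1+\sqrt{-11}}2\big]
\end{array}
\]
\caption{The six orders for $\Dim=3$. The covering radius $\mu$ equals $1$ only for $\ZZ[\sqrt{-3}]$.}
\label{tab:3}
\end{table}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|c|c||c|r|c}
\text{row}&(i^2,j^2)&u&v&w&(\tau;a,b,c)&\Delta&\mu^2\\ \hline
1&(-1,-3)&i&(i+j)/2&&(0;1,1,1)&3&7/12\\
2&(-1,-1)&i&j&(1+i+j+ij)/2&(0;1,1,2)&4&3/4\\
3&(-1,-7)&i&(i+j)/2&&(0;1,2,2)&7&23/28\\
4&(-1,-2)&i&j&(j+ij)/2&(0;1,2,3)&8&1\\
5&(-2,-6)&i&(i+j)/2&(2+ij)/4&(0;2,2,2)&12&11/12\\ \hline
6&(-1,-2)&i&(1+i+j)/2&&(1;1,1,1)&2&1/2\\
7&(-1,-3)&i&(1+j)/2&&(1;1,1,2)&3&7/12\\
8&(-1,-6)&i&(1+i+j)/2&&(1;1,2,2)&6&2/3\\
9&(-1,-7)&i&(1+j)/2&&(1;1,2,3)&7&23/28\\
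10&(-1,-10)&i&(1+i+j)/2&&(1;1,3,3)&10&9/10\\
11&(-2,-10)&i&(2+i+j)/4&&(1;2,1,2)&5&3/4\\
12&(-2,-3)&i&(1+j)/2&&(1;2,1,3)&6&5/6\\
13&(-2,-5)&i&(1+i+j)/2&&(1;2,2,2)&10&4/5\\
14&(-2,-26)&i&(2+i+j)/4&&(1;2,2,3)&13&47/52\\
15&(-1,-2)&j&(1+3i+j)/2&&(1;2,3,3)&18&1\\
16&(-1,-2)&j-i&(1+i+j)/2&&(1;3,1,3)&8&1\\
17&(-1,-3)&j&(1+2i+j)/2&&(1;3,2,2)&12&1
\end{array}
\]
\caption{The twenty $\ddagger$-orders for $\Dim=4$. Each row gives the order with $\ZZ$-basis $1,u,v,uv$. Rows 2, 4 and 5 give a second order, with basis $1,u,v,w$. The last three columns are invariants of $\ZZ+\ZZ u+\ZZ v$, explained in Section \ref{sec:semi}.}
\label{tab:4}
\end{table}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c||c|c}
(i^2,j^2)&\ZZ\text{-basis of }\OO&u&v&\text{row}&\mu\\ \hline
(-1,-1)&1,\ i,\ j,\ v&i&(1+i+j+ij)/2&6&<1\\
(-1,-1)&1,\ i,\ j,\ ij&i&j&2&1\\
(-1,-1)&1,\ 3i,\ i-j,\ v&i-j&(1+i+j+ij)/2&12&1\\
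(-3,-1)&1,\ v,\ j,\ (j+ij)/2&j&(1+i)/2&7&<1\\
(-3,-1)&1,\ i,\ j,\ v&j&(1+i+j+ij)/2&8&1\\
(-2,-5)&1,\ i,\ (1+i+j)/2,\ v&i&(2+i+ij)/4&11&<1
\end{array}
\]
\caption{The six orders for $\Dim=5$. Each also has the basis $1,u,v,uv$, and $1,u,v$ has the type $(\tau;a,b,c)$ shown in the indicated row of Table \ref{tab:4}.}
\label{tab:5}
\end{table}

\begin{remark}
Table 2 of \cite{Sh21} has twenty-two entries. Twenty of them are the orders in our Table \ref{tab:4}. The other two are
\begin{align*}
\ZZ\oplus3\ZZ i\oplus\ZZ\tfrac{1+3i+j}2\oplus\ZZ\tfrac{2i+j+ij}2&\subset\left(\tfrac{-1,-2}{\QQ}\right),\\
\ZZ\oplus2\ZZ i\oplus\ZZ\tfrac{1+2i+j}2\oplus\ZZ\tfrac{i+ij}2&\subset\left(\tfrac{-1,-3}{\QQ}\right).
\end{align*}
Neither is stable under $\ddagger$. Indeed, if $w$ is the last basis vector, then $w+w^\ddagger$ is $2i+j$ or $i$, respectively, and does not belong to the lattice.
\end{remark}

For $\Dim=3$, the orders with $\EE=\Gamma$ were found by Cohn \cite{Co66} and Dennis \cite{De75}. Infinite index and non-normality are due to Nica \cite{Ni11}, who called the phenomenon unreasonable slightness; see also \cite{Sh15}. The shortest proof of these two properties that we know is Martin's \cite{Ma22}. It relies on the fact that, outside Table \ref{tab:3}, a quadratic order has no elements of absolute value less than $2$ other than $0$ and $\pm1$. The analogous statement for quaternion orders is false.

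For $\Dim=4,5$, the only earlier proof we know is that of \cite{Sh21}. It constructs a fundamental polyhedron for a group commensurable with $\EE$ by means of reflection groups, and then appeals to the finite covolume of arithmetic groups and to limit sets. Its tables rest on earlier classifications of Euclidean orders and maximal $\ddagger$-orders, a machine search through suborders, and a computation of the deep holes of each borderline order.

We keep the organizing idea of \cite{Sh21}, which is that everything depends on whether a certain lattice has covering radius $\mu\le1$. The proof then has three parts.
\begin{itemize}
\item If $\mu\le1$, a single integrality argument shows that $\OO$ is semi-Euclidean. It needs no list of orders or of holes.
\item The quaternionic tables both come from one formula for the covering radius of a lattice of rank three.
\item A shortest-path argument shows that the $\EE$-orbit of $\infty$ stays within distance $1$ of the lattice. If $\mu>1$, one explicit matrix then gives both infinite index and non-normality.
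\end{itemize}
Beyond basic facts about quaternions and plane lattices, the only result we quote is Gauss's bound for the shortest vector in a lattice of rank three.

Several of the ingredients are old. The path argument is a version of Cohn's reduction of words in elementary matrices, using his relations for elements of norm $2$ and $3$ \cite{Co66,Co68}. That method was extended to quaternion orders, in order to obtain presentations, by B\"achle, Janssens, Jespers, Kiefer and Temmerman \cite{BJJKT}. Graphs like ours appear in \cite{BH,Hu21}. We detect non-normality by conjugating a translation, as Martin does \cite{Ma22}. Lemma \ref{lem:voronoi} goes back to Voronoi \cite{Vo}, and identity \eqref{eq:selling} is in the spirit of Selling's reduction of ternary forms \cite{CS92}. We prove what we use from these sources.

\section{Basic Definitions:}\label{sec:defs}

We regard $\Alg$ as a subring of Hamilton's quaternions, with the usual absolute value and the inner product $\langle x,y\rangle=\re(x\bar y)$. We write $\im x=x-\re x$. An \emph{order} is a subring that is a full lattice in $\Alg$. The numbers $|x|^2$ and $2\langle x,y\rangle$ are integers for $x,y\in\OO$. Hence $\OO$ is closed under conjugation, and its units are its elements of absolute value $1$.

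When $\Dim=4$, we choose the standard generators $i,j$ of $\Alg$ so that the anti-automorphism $\ddagger$ fixes $1,i,j$ and negates $ij$. A \emph{$\ddagger$-order} is an order stable under $\ddagger$, and isomorphisms are required to respect $\ddagger$. Put
\[
V=\begin{cases}\RR\Alg&\text{if }\Dim=3,5,\\ \RR+\RR i+\RR j&\text{if }\Dim=4,\end{cases}
\qquad\qquad \Lambda=\OO\cap V.
\]
The \emph{covering radius} $\mu(L)$ of a lattice $L$ is the maximum of $\dist(x,L)$ over its real span. A point attaining the maximum is a \emph{deep hole}. We abbreviate $\mu(\Lambda)$ to $\mu$.

The group $SL(2,\OO)$ consists of the invertible matrices over $\OO$ of determinant (for quaternions, reduced norm) $1$. The group $SL^\ddagger(2,\OO)$ consists of the matrices over $\OO$ that satisfy
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}=\begin{pmatrix}d^\ddagger&-b^\ddagger\\-c^\ddagger&a^\ddagger\end{pmatrix}.
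\]
Such a matrix has $ab^\ddagger=ba^\ddagger$ and $d^\ddagger b=b^\ddagger d$. So in all three cases, the quotients $b^{-1}a$ and $bd^{-1}$ formed from an element of $\Gamma$ lie in $V$ whenever they are defined. For $\lambda\in\Lambda$, the group $\EE$ contains
\[
E(\lambda)=\begin{pmatrix}0&1\\-1&\lambda\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1-\lambda\\0&1\end{pmatrix}.
\]

\section{Semi-Euclidean Rings:}\label{sec:semi}

When $\Dim=4$ and $b\neq0$, the element $ab^\ddagger$ is fixed by $\ddagger$ exactly when $b^{-1}a\in V$. The two definitions in \cite{Sh21} can therefore be stated together.

\begin{definition}
A pair $(a,b)\in\OO^2$ is \emph{admissible} if $b\ne0$, $a\OO+b\OO=\OO$ and $b^{-1}a\in V$. The order $\OO$ is \emph{semi-Euclidean} if there is a map $\Phi$ from $\OO$ to a well-ordered set such that every admissible pair satisfies $\Phi(a-bq)<\Phi(b)$ for some $q\in\Lambda$.
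\end{definition}

\begin{lemma}\label{lem:euclid}
If $\OO$ is semi-Euclidean, then $\EE=\Gamma$.
\end{lemma}

\begin{proof}
In a given coset $\gamma\EE$, choose a matrix $g$ whose top row $(a,b)$ has $\Phi(b)$ minimal. The top row of $gE(-q)$ is $(-b,a-bq)$, so $(a,b)$ cannot be admissible. Hence $b=0$ and $g\in\EE$.
\end{proof}

If $\mu<1$, we can clearly take $\Phi(x)=|x|^2$. The next lemma lets us do the same when $\mu=1$.

\begin{lemma}\label{lem:voronoi}
Let $x$ be a deep hole of $\Lambda$, and let $S$ be the set of points of $\Lambda$ nearest to $x$. If $0\in S$, then $S$ generates $\Lambda$.
\end{lemma}

\begin{proof}
The set $S$ spans $V$, since otherwise a small perpendicular motion of $x$ away from its span would increase $\dist(x,\Lambda)$. Choose a basis $s_1,\dots,s_n\in S$ of $V$, and note that $n\le4$. It suffices to show that $S$ generates each $y=\sum t_ks_k\in\Lambda$ with $0\le t_k\le1$. Replacing $y$ by $\sum s_k-y$ if necessary, we may assume that $\sum t_k\le2$. Put $s_0=0$ and $t_0=2-\sum_{k\ge1}t_k$. Then
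\[
\sum_{k=0}^n t_k\left(|y-s_k-x|^2-|s_k-x|^2\right)=\sum_{k=0}^n t_k\langle y-2s_k,\,y-2x\rangle=0.
\]
No term on the left is negative. So $y-s_k\in S$ for any $k$ with $t_k>0$, and $y\in S+S$.
\end{proof}

\begin{theorem}\label{thm:small}
If $\mu\le1$, then $\dist(b^{-1}a,\Lambda)<1$ for every admissible pair $(a,b)$. In particular, $\OO$ is semi-Euclidean with $\Phi(x)=|x|^2$.
\end{theorem}

\begin{proof}
Suppose that $x=b^{-1}a$ is at distance $1$ from $\Lambda$, so that it is a deep hole. Replacing $a$ by $a-bq$ for a suitable $q\in\Lambda$, we may assume that $|x|=1$. Every nearest lattice point $s$ then satisfies $2\langle x,s\rangle=|s|^2\in\ZZ$. By Lemma \ref{lem:voronoi}, $2\langle x,\lambda\rangle\in\ZZ$ for all $\lambda\in\Lambda$.

Choose $e,f\in\OO$ with $ae+bf=1$. We can arrange that $f\bar e\in\Lambda$. This is automatic unless $\Dim=4$. In that case put $t=e^\ddagger f$, $e_1=e+b^\ddagger t$ and $f_1=f-a^\ddagger t$. Then $ae_1+bf_1=1$, and
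\[
e_1^\ddagger f_1=t^\ddagger bf+f^\ddagger b^\ddagger t-t^\ddagger ba^\ddagger t
\]
is fixed by $\ddagger$. So is $(\bar e_1)^\ddagger(e_1^\ddagger f_1)\bar e_1=|e_1|^2f_1\bar e_1$, and we use $(e_1,f_1)$ in place of $(e,f)$. Now
\[
|b|^{-2}=|xe+f|^2=|e|^2+|f|^2+2\langle x,f\bar e\rangle\in\ZZ.
\]
Thus $b$ is a unit and $x\in\Lambda$, a contradiction.
\end{proof}

We turn to listing the orders with $\mu\le1$. By a \emph{ternary lattice} we mean a lattice $L$ of rank three in Hamilton's quaternions such that $1\in L$ and $|x|^2\in\ZZ$ for all $x\in L$. Then $L\cap\RR=\ZZ$ and $\re L\subset\frac12\ZZ$.

Like every plane lattice, $\im L$ is generated by the sides of a non-obtuse lattice triangle. Two of the three vertices lift to points of $L$ with equal real parts; if all three do, choose the ends of a shortest side. Moving one of the two to the origin gives a basis $1,u,v$ of $L$ with $\re u=0$ and $\re v=\tau/2$, where $\tau\in\{0,1\}$ and the triangle is $0,u,\im v$. From now until the end of the proof of Theorem \ref{thm:list}, we write
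\begin{gather*}
a=|u|^2,\qquad b=|v|^2,\qquad c=|v-u|^2,\\
A=a+b-c,\qquad B=a+c-b,\qquad C=b+c-a-\tau,\qquad \Delta=AB+a(2C+\tau).
\end{gather*}
The squared sides of the triangle are $a$, $b-\tau/4$ and $c-\tau/4$. Since it is non-obtuse and $a,b,c$ are integers, the appropriate choice of origin gives
\begin{equation}\label{eq:reduced}
A,B,C\ge0,\qquad b\le c,\qquad\text{and}\qquad a\le b\ \text{ if }\tau=0.
\end{equation}
We call $(\tau;a,b,c)$ the \emph{type} of the basis. The relations
\[
u^2=-a,\qquad v^2=\tau v-b,\qquad uv+vu=\tau u-A
\]
show that the ring generated by $L$ is $\ZZ[L]=L\oplus\ZZ uv$, and that the type determines it up to isomorphism.

\begin{lemma}\label{lem:radius}
The covolume of $L$ and the distance from $uv$ to $\RR L$ both equal $\sqrt\Delta/2$. Moreover,
\[
4\mu(L)^2=1+a+\frac{aC^2}{\Delta}.
\]
\end{lemma}

\begin{proof}
Write $v=\frac\tau2+\frac A{2a}u+h\nu$, where $h>0$ and $\nu$ is a unit vector orthogonal to $1$ and $u$. From $2a=A+B$ and $2b=A+C+\tau$ we get $4ah^2=4ab-\tau a-A^2=\Delta$. The covolume is $h\sqrt a$, and the component of $uv$ orthogonal to $L$ is $hu\nu$. This proves the first assertion.

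Let $x=\frac{1+u}2+\frac C{4h}\nu$, so that $4|x|^2=1+a+aC^2/\Delta$. For $y=p+qu+rv\in L$, expansion gives
\begin{equation}\label{eq:selling}
|y-x|^2-|x|^2=\binom p2+\binom{p+\tau r}2+A\binom{q+r}2+B\binom q2+C\binom r2.
\end{equation}
Since $\binom k2=k(k-1)/2\ge0$ for every integer $k$, we have $\mu(L)\ge|x|$.

For the reverse inequality, the symmetries $y\mapsto\pm y+\lambda$, with $\lambda\in L$, move any point of $\RR L$ to one lying over our triangle. An integer translation then moves it into
\begin{itemize}
\item the prism with vertices $0,u,v,1,u+1,v+1$, if $\tau=0$;
\item the pyramid with vertices $0,1,u,u+1,v$ or the tetrahedron with vertices $0,u,v-1,v$, if $\tau=1$.
\end{itemize}
By \eqref{eq:selling}, the prism and the pyramid are inscribed in the sphere of radius $|x|$ about $x$. The tetrahedron has circumcenter $x'=\frac u2+\frac{C+1}{4h}\nu$, and $4|x'|^2=a+a(C+1)^2/\Delta\le4|x|^2$ because $a(2C+1)\le\Delta$. Finally, a convex combination $y=\sum t_ks_k$ of points on a sphere with center $z$ and radius $\rho$ is within $\rho$ of one of them, since $\sum t_k|y-s_k|^2=\rho^2-|y-z|^2$.
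\end{proof}

\begin{lemma}\label{lem:types}
We have $\mu(L)\le1$ if and only if the type appears in Table \ref{tab:4}. This is always the case when $\Delta\le4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:radius}, the condition is $aC^2\le(3-a)\Delta$, which forces $a\le3$. Note that $0\le AB\le a^2$.
\begin{itemize}
\item For $a=1$ it reads $C(C-4)\le2AB+2\tau$. This means $C\le4$, or $b+c\le5+\tau$.
\item For $a=2$ it reads $2C(C-2)\le AB+2\tau$. This means either $C\le2$, that is, $b+c\le4+\tau$, or else $\tau=1$ and $b=c=3$.
\item For $a=3$ it reads $C=0$, or $b+c=3+\tau$.
\end{itemize}
Together with \eqref{eq:reduced}, these give the seventeen listed types.

Suppose that $\Delta\le4$. If $C\ge1$, then $aC\le2$. If $C=0$, then $A=2b-\tau\ge1$ and $B\ge A$, so $2a-1\le AB\le4$. Either way $a\le2$ and $C\le2$, so the condition holds.
\end{proof}

\begin{theorem}\label{thm:list}
We have $\mu\le1$ if and only if $\OO$ is isomorphic to an order in Table \ref{tab:3}, \ref{tab:4} or \ref{tab:5}, according as $\Dim=3$, $4$ or $5$.
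\end{theorem}

\begin{proof}[Proof for $\Dim=3$]
Write $\OO=\ZZ[v]$ with $\re v\in\{0,\frac12\}$ and $|v|^2=b$. Then $\mu$ is the circumradius of the non-obtuse triangle $0,1,v$. So $\mu^2$ is $(1+b)/4$ or $b^2/(4b-1)$, respectively, and in both cases $\mu\le1$ exactly when $b\le3$.
\end{proof}

\begin{proof}[Proof for $\Dim=4$]
Here $\Lambda$ is a ternary lattice, and $\ZZ[\Lambda]$ is a $\ddagger$-order whose involution is determined by fixing $u$ and $v$. By Lemma \ref{lem:types}, it remains to find, for each of the seventeen types, the $\ddagger$-orders $\OO\supset\ZZ[\Lambda]$ with $\OO\cap V=\Lambda$.

Let $n$ be the index of $\ZZ[\Lambda]$ in $\OO$. Since $\OO/\Lambda$ is infinite cyclic, $\OO=\Lambda\oplus\ZZ w$, where
\[
nw=(u+r)(v+s)+t
\]
for some integers $r,s,t$. The element $(r-u)w=\big((a+r^2)(v+s)+t(r-u)\big)/n$ lies in $\OO\cap V=\Lambda$. So $n$ divides $a+r^2$ and $t$, and after subtracting an integer from $w$ we may take $t=0$. Likewise, $\Lambda$ contains
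\[
w(\bar v+s)=\frac{(b+\tau s+s^2)(u+r)}n\qquad\text{and}\qquad w+w^\ddagger=\frac{(2s+\tau)u+2rv+2rs-A}n.
\]
Thus $n$ divides each of
\[
a+r^2,\qquad b+\tau s+s^2,\qquad 2r,\qquad 2s+\tau,\qquad A,
\]
and so it divides $\gcd(2a,\,4b-\tau,\,A)$. This greatest common divisor is $2$ in rows 2, 4 and 5, and is $1$ in all other rows.

If $n=2$, then $r\equiv a$ and $s\equiv b\pmod2$, so $w$ agrees modulo $\Lambda$ with the element in the table. Each of the three resulting lattices is a ring, being $\ZZ[L]$ for the ternary lattice $L$ with basis $1,i,w$. Each is stable under $\ddagger$, since $w+w^\ddagger\in\Lambda$.
\end{proof}

\begin{proof}[Proof for $\Dim=5$]
Suppose that $\mu\le1$. We first show that $\OO=\ZZ[L]$ for some ternary lattice $L$. Let $\delta$ be the covolume of the lattice $M=\im\OO$ in $\RR^3$. The hyperplane $\re x=\frac14$ is covered by the closed unit balls about $\OO$, and each center is at least $\frac14$ away from it. So the balls of radius $\sqrt{15}/4$ about $M$ cover $\RR^3$, and
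\[
\delta\le\frac{4\pi}3\left(\frac{15}{16}\right)^{3/2}<4.
\]
Gauss's bound \cite[Chapter II]{Ca} says that a lattice of rank three and covolume $\delta'$ has a nonzero vector of length at most $(\sqrt2\,\delta')^{1/3}$. A shortest nonzero vector of the dual of $M$ therefore divides $M$ into parallel plane lattices whose spacing $\eta$ satisfies $\eta^3\ge\delta/\sqrt2$. The preimage in $\OO$ of the one through $0$ is a ternary lattice $L$ of covolume $\delta/\eta$, and $\OO$ consists of translates of $L$ in hyperplanes spaced $\eta$ apart. By Lemma \ref{lem:radius}, $uv$ is at distance $\delta/\eta$ from $\RR L$. The index $n$ of $\ZZ[L]$ in $\OO$ is thus $\delta/\eta^2$. Hence $n^3\le2\delta<8$, so $\OO=\ZZ[L]$ and $\eta=\sqrt\Delta/2$.

If $\Delta>4$, then $\eta>1$. Move a deep hole of $L$ perpendicularly to $\RR L$ through a distance less than $\eta-1$. The resulting point is more than $1$ away from all the other hyperplanes, so it must be within $1$ of $L$. In the limit,
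\[
\mu(L)^2+\big(\tfrac12\sqrt\Delta-1\big)^2\le1.
\]
So, whatever the value of $\Delta$, Lemma \ref{lem:types} puts $L$ in Table \ref{tab:4}. The inequality also excludes the rows with $\Delta=8$, where $\mu(L)=1$, and those with $\Delta\ge10$, where $\mu(L)^2\ge4/5$. We finish by deciding whether $\mu\le1$ for $\OO=\ZZ[L]$ in each of the nine remaining rows. Write $R=\ZZ[v]$, so that $\OO=R\oplus uR$.
\begin{itemize}
\item \emph{Rows 1 and 3.} Here $u$ is a unit. Replacing $v$ by $\bar uv$ preserves the ring and gives the types of rows 7 and 9, respectively.
\item \emph{Row 9.} The sum $R\oplus uR$ is orthogonal and $\mu(R)^2=4/7$. So $\mu^2=8/7>1$.
\item \emph{Row 2.} The lattice is $\ZZ^4$, so $\mu=1$.
\item \emph{Rows 6, 7, 11 and 12.} Here $\mu(R)^2=1/3$. Let $u'$ be the component of $u$ orthogonal to $R$, so that $\OO$ projects onto $u'R$ in $R^\perp$. Approximating a point first in $R^\perp$ and then in $\RR R$ gives $\mu^2\le(1+|u'|^2)/3\le(1+a)/3\le1$. Equality holds just in row 12, where $a=2$ and the sum is orthogonal.
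\item \emph{Row 8.} In the coordinates of Table \ref{tab:5}, $\OO$ consists of the vertices and centers of a grid of boxes with edges $1,i,j,ij$. By symmetry we need only consider points $y$ whose four coordinates lie in $[0,\frac12]$. These satisfy $|y|^2+|v-y|^2\le|v|^2=2$, so $\mu\le1$. Equality is attained at $y=(1+i)/2$.
\end{itemize}
This leaves exactly the six orders of Table \ref{tab:5}.
\end{proof}

\begin{remark}
The tables in \cite{Sh21} also mark the \emph{Euclidean} orders, those for which division is possible without the hypothesis $a\OO+b\OO=\OO$. These are the listed orders with $\mu<1$. One direction is clear. If $\mu=1$, take a deep hole $x$ as in Lemma \ref{lem:voronoi}. It is determined by the rational equations $2\langle x,s\rangle=|s|^2$ for $s\in S$, so $x=b^{-1}a$ with $a,b\in\OO$. If $\OO$ were Euclidean, the proof of Lemma \ref{lem:euclid} would give $g\in\EE$ with $(a,b)g=(*,0)$. The top row of $g^{-1}$ would then be an admissible pair with quotient $x$, contrary to Theorem \ref{thm:small}.
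\end{remark}

\section{Construction of Descending Paths:}\label{sec:paths}

It remains to treat the orders with $\mu>1$, which we do by locating one orbit of $\EE$. The group $\Gamma$ acts on $\Alg\cup\{\infty\}$ through its action on columns, where the column $(p,q)$ represents $pq^{-1}$. An element fixing $\infty$ is upper triangular and has units on its diagonal. The following definition therefore makes sense.

\begin{definition}
Let $X$ be the graph with vertices $g\infty$ and edges $\{g\infty,g0\}$, for $g\in\EE$. If $(p,q)$ is the first column of $g\in\EE$, the \emph{height} of $g\infty$ is the integer $\hgt(g\infty)=|q|^2$.
\end{definition}

The matrix $E(0)$ exchanges $0$ and $\infty$. So $\EE$ acts transitively on oriented edges, and heights can also be read from second columns. The neighbors of $\infty$ are the points $bd^{-1}$ coming from upper triangular matrices. These are the points of $\Lambda$, and they have height $1$. The graph is connected, because every triangular matrix fixes $0$ or $\infty$ and so preserves the component containing them.

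Let $g\in\EE$ have bottom row $(c,d)$ with $c\ne0$. Then $g^{-1}\infty=-c^{-1}d$, and the identity $cp+dq=c(pq^{-1}+c^{-1}d)q$ gives
\begin{equation}\label{eq:height}
\hgt(gy)=\hgt(g\infty)\,\hgt(y)\,|y-g^{-1}\infty|^2
\end{equation}
for every vertex $y\ne\infty$.

\begin{lemma}\label{lem:detour}
Let $y,y'$ be distinct neighbors of a vertex $x$, with $\hgt(y)\le\hgt(x)$ and $\hgt(y')<\hgt(x)$. Then $y$ and $y'$ are joined by a path with at most three interior vertices, each of height less than $\hgt(x)$.
\end{lemma}

\begin{proof}
Write $x=g\infty$, $y=g0$ and $y'=g\alpha$, with $g\in\EE$ and $0\ne\alpha\in\Lambda$. Put $z=g^{-1}\infty$, which is finite since $\hgt(x)>0$. By \eqref{eq:height}, $|z|\le1$ and $|z-\alpha|<1$. Hence $m=|\alpha|^2$ is $1$, $2$ or $3$.

Since $E(\lambda)\infty=0$, the second columns of the successive products $I$, $E(\bar\alpha)$, $E(\bar\alpha)E(\alpha)$, $E(\bar\alpha)E(\alpha)E(\bar\alpha),\dots$ trace a path in $X$. The first five are
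\[
(0,1),\quad(1,\bar\alpha),\quad(\alpha,m-1),\quad\big(m-1,(m-2)\bar\alpha\big),\quad\big((m-2)\alpha,m^2-3m+1\big).
\]
So $X$ contains the following path from $0$ to $\alpha$:
\[
\begin{array}{c|l|l}
m&\text{vertices}&\text{heights}\\ \hline
1&0,\ \alpha&1,1\\
2&0,\ \alpha/2,\ \alpha&1,2,1\\
3&0,\ \alpha/3,\ \alpha/2,\ 2\alpha/3,\ \alpha&1,3,4,3,1
\end{array}
\]
Each interior vertex $t\alpha$ satisfies
\[
|z-t\alpha|^2=(1-t)|z|^2+t|z-\alpha|^2-mt(1-t)<1-mt(1-t)=\frac1{\hgt(t\alpha)},
\]
where the last equality is read from the list. By \eqref{eq:height}, the image of this path under $g$ is as required.
\end{proof}

\begin{theorem}\label{thm:orbit}
Every point $z\ne\infty$ in the $\EE$-orbit of $\infty$ satisfies $\dist(z,\Lambda)<1$.
\end{theorem}

\begin{proof}
Write $z=g^{-1}\infty$ with $g\in\EE$, so that $g\infty\ne\infty$. Among all paths $g\infty=x_0,x_1,\dots,x_n=\infty$, choose one that minimizes $\sum_k4^{\hgt(x_k)}$. It has no repeated vertex. Let $x_k$ be its last vertex of greatest height. Then $k<n$, because only $\infty$ has height $0$. If $k>0$, Lemma \ref{lem:detour} replaces $x_k$ by at most three lower vertices, which decreases the sum. Hence $k=0$ and $\hgt(x_1)<\hgt(x_0)$. But $x_1=g\lambda$ for some $\lambda\in\Lambda$, and \eqref{eq:height} gives $|\lambda-z|<1$.
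\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu\le1$, then $\OO$ is semi-Euclidean by Theorem \ref{thm:small}, and $\EE=\Gamma$ by Lemma \ref{lem:euclid}.

Suppose that $\mu>1$. Since $\Alg\cap V$ is dense in $V$, it contains a point $x$ with $\dist(x,\Lambda)>1$. Choose a positive integer $n$ such that $nx,nx^2\in\OO$ and $\dist(x,\Lambda)\ge1+1/n$. The matrix
\[
P=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\n&1\end{pmatrix}\begin{pmatrix}1&-x\\0&1\end{pmatrix}
=\begin{pmatrix}1+nx&-nx^2\\n&1-nx\end{pmatrix}
\]
lies in $\Gamma$, since its three factors satisfy the equations defining $\Gamma$ and $P^{\pm1}$ have entries in $\OO$. With $T=\sm{1&1\\0&1}\in\EE$, we compute
\[
P^k\infty=x+\frac1{kn}\quad(k\ne0),\qquad\qquad PTP^{-1}\infty=x+\frac{n-1}{n^2}.
\]
All these points are at distance at least $1$ from $\Lambda$. By Theorem \ref{thm:orbit}, no nonzero power of $P$ lies in $\EE$, so $\EE$ has infinite index. For the same reason $PTP^{-1}\notin\EE$, so $\EE$ is not normal. By Lemma \ref{lem:euclid}, $\OO$ is not semi-Euclidean.

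Thus the semi-Euclidean orders are exactly those with $\mu\le1$, and Theorem \ref{thm:list} lists them.
\end{proof}

\section{Open Questions and Discussion:}\label{sec:open}

Sheydvasser asked whether Theorem \ref{thm:main} extends to higher dimensions \cite[Open Problem 1]{Sh21}. Our proof suggests a more specific question.

\begin{problem}
For which orders in definite Clifford algebras, in the setting of \cite{DHIL}, does covering radius exactly $1$ imply that the triangular matrices generate the Clifford--Bianchi group?
\end{problem}

\begin{remark}
The estimates in Section \ref{sec:paths} make no use of the rank of $\Lambda$. In contrast, Theorem \ref{thm:small} depends on the inequality $n\le4$ in the proof of Lemma \ref{lem:voronoi}. The borderline case $\mu=1$ will therefore need another argument in higher rank.
\end{remark}

\end{document}
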